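# Complete invariant Sobolev metrics on the manifold of all Riemannian metrics

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauer, Harms and Michor studied local well-posedness of the geodesic equation for Sobolev metrics on the manifold of Riemannian metrics on a closed $n$-manifold. They asked whether this manifold has a geodesically complete metric. We construct diffeomorphism-invariant Sobolev metrics of every real order $s>n/2$ whose geodesic equation is globally well-posed. Any two smooth Riemannian metrics are joined by a minimizing geodesic of smooth metrics, and the metric completion is exactly the space of nondegenerate $H^s$ metrics. For integer orders the metric is explicit and real analytic. We also show that every strong invariant metric has a complete invariant conformal rescaling, and that weights controlled by volume and curvature never give metric completeness.

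## 1. Introduction

Let $M$ be a closed connected manifold of dimension $n\ge2$. Put $V^s=H^s(S^2T^*M)$. For $s>n/2$, let $\mathcal M^s\subset V^s$ be the open convex set of positive definite elements. The space of smooth Riemannian metrics is $\mathcal M=\mathcal M^\infty$. *Invariant* means invariant under pull-back by $\mathrm{Diff}(M)$.

### Previous results

Bauer, Harms and Michor [BHM] consider the metrics
$$G^P_g(h,h)=\int_M\langle P_gh,h\rangle_g\,\mathrm{vol}_g$$
on $\mathcal M$, where $P_g$ is a positive elliptic operator such as $(1+\Delta_g)^p$. Their main theorem states that geodesics exist for short time and that the exponential map is a local diffeomorphism near the zero section. They show that the metrics given by $(1+\Delta_g)^p$ are geodesically incomplete. In §4.5 they leave open whether a geodesically complete metric exists.

The difficulty lies in invariance. For a fixed density $\mu$, the non-invariant metric $\int|h|_g^2\,\mu$ has the global geodesics $g\,e^{tg^{-1}h}$.

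The best results since then are the following.

* Bauer, Bruveris, Harms and Michor [BBHM] closed a gap in the proof in [BHM] and extended the theorem to fractional orders. Their result is local in time. They name as a goal a metric whose completion contains no degenerate metrics. The completions of the $L^2$ metric and of conformal variants of it are described in [Cl, CR].
* Complete invariant Sobolev metrics are known on other spaces, including curves [BMM, Br1], diffeomorphism groups [BV] and immersed surfaces [BMW]. Bruveris [Br2] proved that a geodesic between smooth curves is smooth, provided its endpoints are not conjugate.
* The Nomizu–Ozeki theorem [NO] on complete conformal rescalings was extended to Hilbert manifolds in [BiM]. Maier [Ma] recently obtained minimizing geodesics as well. These conformal factors need not be invariant, and the results do not say that smooth data stay smooth. An equivariant version, for immersions, is listed as an open direction in [Ma].

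To my knowledge, no geodesically complete invariant metric on $\mathcal M$ was known.

### New results

A *strong metric* on $\mathcal M^s$ is a smooth map $g\mapsto G_g$ into the bounded coercive symmetric forms on $V^s$. Its distance is denoted by $d_G$. We consider the following properties, for all $l\in\{0,1,2,\dots,\infty\}$.

* **(C1)** $(\mathcal M^s,d_G)$ is a complete metric space.
* **(C2)** Geodesics exist for all time, and the geodesic flow is a smooth map $\mathbb R\times T\mathcal M^{s+l}\to T\mathcal M^{s+l}$.
* **(C3)** Any two points of $\mathcal M^s$ are joined by a minimizing geodesic.
* **(C4)** Every differential of $\exp_g:V^s\to\mathcal M^s$ is Fredholm of index zero. Every geodesic segment with both endpoints in $\mathcal M^{s+l}$ is a smooth curve in $\mathcal M^{s+l}$, whether or not the endpoints are conjugate.

By density, a smooth curve in $\mathcal M$ is critical for the energy under smooth variations exactly when it is a geodesic of $\mathcal M^s$. Thus (C2) with $l=\infty$ is global well-posedness on $\mathcal M$. Also by density, (C1) identifies $\mathcal M^s$ with the metric completion of $\mathcal M$.

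For an integer $k>n/2$ and a tensor field $T$, put
$$\|T\|_{k,g}^2=\sum_{j=0}^k\int_M|\nabla^jT|_g^2\,\mathrm{vol}_g .$$
Let
$$\kappa_g(x)=\sup\{f(x)^2: f\in H^k(M),\ \|f\|_{k,g}\le1\}.$$
This is the diagonal of the Green function of $\sum_{j\le k}(\nabla^*)^j\nabla^j$ acting on functions.

**Theorem A.** *The following invariant metrics are strong and satisfy* (C1)–(C4).

1. *For an integer $s=k>n/2$, the metric $G^P$ with*
$$P_g=\Phi(g)\sum_{j=0}^k(\nabla^*)^j\nabla^j ,$$
*where $\Phi(g)$ is the unique number $\lambda>\max\kappa_g$ such that*
$$\int_M\Big(1-\frac{\kappa_g}{\lambda}\Big)^{-2n}\mathrm{vol}_g=4^n\,\mathrm{Vol}(g).\tag{1}$$
*This metric is real analytic.*

2. *For any real $s>n/2$, the metric $G^P$ with*
$$P_g=\Psi(g)\big(1+\nabla^*(1+\Delta_g)^{s-1}\nabla\big),$$
*for a suitable smooth invariant function $\Psi\ge1$.*

*In particular, $\mathcal M$ is geodesically complete for these metrics, and any two points of $\mathcal M$ are joined by a minimizing geodesic in $\mathcal M$.*

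**Theorem B.** *Let $s>n/2$ be real, and let $G$ be any strong invariant metric on $\mathcal M^s$. There is a smooth invariant function $\Psi\ge1$ such that $\Psi G$ satisfies* (C1) *and* (C2). *This applies in particular to the metric with $P_g=(1+\Delta_g)^s$ studied in* [BHM, BBHM].

The next theorem explains why a new kind of weight is needed. Its hypothesis covers all the examples in [BHM, §4], their fractional versions, and their sums.

**Theorem C.** *Let $G$ be a Riemannian metric on $\mathcal M$. Suppose that, for some integer $N$ and some nondecreasing function $\omega:[0,\infty)\to[0,\infty)$,*
$$G_g(h,h)\le\omega\Big(\mathrm{Vol}(g)+\mathrm{Vol}(g)^{-1}+\sum_{j\le N}\sup_M|\nabla^j\mathrm{Rm}_g|_g\Big)\,\|h\|_{N,g}^2 .$$
*Then there is a smooth path $[0,\infty)\to\mathcal M$ of finite length along which the length of some fixed nonzero tangent vector of $M$ tends to zero. Hence $G$ does not extend to a strong metric satisfying* (C1) *on any $\mathcal M^s$.*

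The range $s>n/2$ is exactly the range in which positive definite tensors form an open subset of $V^s$. We make no claim about geodesic completeness for lower orders. Theorem C concerns metric completeness only.

## 2. Preliminaries

Fix a smooth background metric with Levi-Civita connection $\hat\nabla$ and Sobolev norms $\|\cdot\|_r$. We write $\partial_m$ for the derivative with respect to $g$ in the direction $m$. We use the following known facts, in which $\alpha>n/2$.

**(F1)** [BBHM, §§2–3] Multiplication $H^a\times H^b\to H^c$ is bounded if $\min(a,b)\ge c\ge0$ and $a+b-c>n/2$. The inverse metric and the volume density are real analytic maps $\mathcal M^\alpha\to H^\alpha$. The map $g\mapsto\nabla^g\in L(H^r,H^{r-1})$ is real analytic on $\mathcal M^\alpha$ for $1\le r\le\alpha$.

**(F2)** [BBHM, Theorem 5.4] On any tensor bundle, $g\mapsto(1+\Delta_g)^p\in L(H^r,H^{r-2p})$ is real analytic on $\mathcal M^\alpha$ if $r,r-2p\in[0,\alpha]$. On functions this holds for $r,r-2p\in[0,\alpha+1]$. Since $-p$ is also allowed, these operators are isomorphisms. In particular, $(1+\Delta_g)^s$ defines a strong metric on $\mathcal M^s$.

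**(F3)** [IKT, Appendix B; BV, §2] The $C^1$ diffeomorphisms of class $H^{\alpha+1}$ form a group $\mathrm{Diff}^{\alpha+1}$. It is open in $H^{\alpha+1}(M,M)$, contains $\mathrm{Diff}(M)$ as a dense subset, and acts continuously on $V^\alpha$ by pull-back.

**(F4)** [Ha, Corollary 12.6] For a smooth metric, a smooth tensor $T$ and integers $0<i<j$,
$$\|\nabla^iT\|_{L^{2j/i}}\le C\,\|T\|_{L^\infty}^{1-i/j}\,\|\nabla^jT\|_{L^2}^{i/j}.$$
All norms are taken with respect to that metric, and **$C$ is independent of the metric**.

**(F5)** (Standard; see [La].) A strong metric has a smooth geodesic spray. Its distance is locally bi-Lipschitz equivalent to the norm distance and induces the same topology. An $H^1$ path that minimizes the energy $\mathcal E(g)=\frac12\int_0^1G_g(\dot g,\dot g)\,dt$ with fixed endpoints is a minimizing geodesic.

Part (a) of the next lemma is the argument of Ebin and Marsden [EM]; see also [Br2]. Part (b) will let us handle conjugate points.

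**Lemma 1.** *Let $E,E'$ be direct sums of tensor bundles. Let $U\subset H^s(E)$ be open and invariant, and let $F:U\to H^s(E')$ be smooth and commute with pull-backs. Let $l\in\{0,1,\dots,\infty\}$.*

*(a) $F$ restricts to a smooth map $U\cap H^{s+l}\to H^{s+l}$. The same holds if $F$ also depends smoothly on a real parameter.*

*(b) If $dF(z)$ is Fredholm and $F(z)\in H^{s+l}$, then $z\in H^{s+l}$.*

*Proof.* It suffices to treat finite $l$. Choose smooth vector fields $X_1,\dots,X_m$ that span every tangent space, with flows $\phi^i_\tau$. A section $u$ lies in $H^{s+l}$ if and only if its iterated Lie derivatives of order at most $l$ along the $X_i$ lie in $H^s$. Equivalently, all the maps
$$\tau\mapsto\phi_\tau^*u\in H^s,\qquad \phi_\tau=\phi^{i_1}_{\tau_1}\circ\dots\circ\phi^{i_l}_{\tau_l},$$
are $C^l$ near $0\in\mathbb R^l$. Moreover, $u\mapsto(u,\mathcal L_{X_1}u,\dots,\mathcal L_{X_m}u)$ embeds $H^{s+1}$ as a closed subspace of $(H^s)^{m+1}$.

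(a) For $u\in U\cap H^{s+1}$, differentiating the equivariance relation gives $\mathcal L_{X_i}F(u)=dF(u)\mathcal L_{X_i}u$. The right side is a smooth map $U\cap H^{s+1}\to H^s$. This proves the case $l=1$, with or without a parameter. The general case follows by induction.

(b) Choose a linear map $\Pi:H^s(E)\to\mathbb R^N$ that is injective on $\ker dF(z)$ and is given by pairing with finitely many smooth sections. The differential of $(F,\Pi)$ at $z$ is injective and has closed range. Hence $(F,\Pi)$ has a smooth local left inverse $\Lambda$. Since $\tau\mapsto\phi_\tau^*z$ is continuous in $H^s$, for small $\tau$ we have
$$\phi_\tau^*z=\Lambda\big(\phi_\tau^*F(z),\ \Pi\phi_\tau^*z\big).$$
The first argument of $\Lambda$ is $C^l$ in $\tau$. The second is smooth in $\tau$, because a change of variables moves $\phi_\tau$ onto the smooth sections. So $\phi_\tau^*z$ is $C^l$ in $\tau$, and $z\in H^{s+l}$. ∎

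**Lemma 2.** *For a strong invariant metric,* (C1) *implies* (C2).

*Proof.* A geodesic on $[0,T)$ with $T<\infty$ has constant speed, so it converges to a point of $\mathcal M^s$ as $t\to T$. Near that point $\|\dot g\|_s$ is bounded, and the geodesic equation gives $\|\ddot g\|_s\le C\|\dot g\|_s^2$. Thus $(g,\dot g)$ converges and the geodesic extends past $T$. The geodesic flow on $T\mathcal M^s$ is therefore global, smooth and equivariant. Apply Lemma 1(a). ∎

## 3. A Hopf–Rinow criterion

The key observation is that, along a path of metrics, $\nabla\dot g$ is algebraically equivalent to the time derivative of the Christoffel symbols. In these variables the coefficients of our metrics depend on $g$ only through a weaker norm.

Fix $\sigma$ with $\max(n/2,s-1)<\sigma<s$. Put $Z=H^{s-1}(S^2T^*M\otimes TM)$, and let
$$\Gamma:\mathcal M^s\to Z,\qquad\Gamma(g)=\nabla^g-\hat\nabla .$$
Define
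$$(h\bullet w)_{ijl}=h_{ml}w^m_{ij}+h_{jm}w^m_{il}.$$
By (F1), this is a bounded bilinear map $V^\sigma\times Z\to H^{s-1}(T^*M\otimes S^2T^*M)$. For $g\in\mathcal M^\sigma$, the map $w\mapsto g\bullet w$ is an isomorphism between the last two spaces, with inverse given by the Koszul formula.

The identity $\nabla^gg=0$ and its first two derivatives in $g$ read
$$\hat\nabla g=g\bullet\Gamma(g),\tag{2}$$
$$\nabla^gh=\hat\nabla h-h\bullet\Gamma(g)=g\bullet d\Gamma(g)h,\tag{3}$$
$$g\bullet d^2\Gamma(g)(h,h)=-2\,h\bullet d\Gamma(g)h .\tag{4}$$
From (2) we get
$$\|g\|_s\le C\|g\|_\sigma\big(1+\|\Gamma(g)\|_Z\big).\tag{5}$$
From (3) we get
$$\|h\|_s\le C\big(1+\|\Gamma(g)\|_Z\big)\|h\|_\sigma+C\|g\|_\sigma\|d\Gamma(g)h\|_Z .$$
Using $\|h\|_\sigma\le\varepsilon\|h\|_s+C_\varepsilon\|h\|_0$, we obtain
$$\|h\|_s\le C'\big(\|h\|_0+\|d\Gamma(g)h\|_Z\big),\tag{6}$$
where $C'$ depends on $g$ only through upper bounds for $\|g\|_\sigma$ and $\|\Gamma(g)\|_Z$.

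**Definition.** A metric on $\mathcal M^s$ is *split* if
$$G_g(h,h)=a_g(h,h)+b_g\big(d\Gamma(g)h,\,d\Gamma(g)h\big),$$
where $a_g$ and $b_g$ are bounded coercive symmetric forms on $V^0$ and $Z$, respectively, that depend smoothly on $g\in\mathcal M^\sigma$.

A split metric is strong by (6). Multiplying it by a smooth positive function on $\mathcal M^\sigma$ gives another split metric.

**Lemma 3.** *Let $G$ be split, and let $B\subset\mathcal M^s$ be an open $d_G$-ball. Suppose that $B$ is bounded in $V^\sigma$ and that $a_g,b_g$ are uniformly coercive on $B$. Then $B$ is bounded in $V^s$, $\Gamma(B)$ is bounded in $Z$, and $\|h\|_s^2\le C\,G_g(h,h)$ for all $g\in B$ and $h\in V^s$.*

*Proof.* Every point of $B$ is reached from the centre by a path in $B$ whose length is less than the radius. Along this path, $\|\partial_t\Gamma(g)\|_Z\le C\,G_g(\dot g,\dot g)^{1/2}$. So $\Gamma(B)$ is bounded. Now apply (5) and (6). ∎

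**Proposition 4.** *Let $G$ be an invariant split metric with the following property:*

**(P)** *every $d_G$-ball is relatively compact in $\mathcal M^\sigma$.*

*Then* (C1)–(C4) *hold.*

*Proof.* By (P), Lemma 3 applies to every ball. Steps 1 and 2 follow the scheme of [Br1, BMW].

*Step 1: completeness.* A $d_G$-Cauchy sequence lies in one ball, together with almost minimizing paths between its terms. By Lemma 3 it is Cauchy in $V^s$. Its limit is positive definite by (P). By (F5), this proves (C1). Lemma 2 gives (C2).

*Step 2: minimizers.* Let $g_i$ be an energy-minimizing sequence of $H^1$ paths with given endpoints. These paths lie in one ball, hence in a compact set $K\subset\mathcal M^\sigma$. By Lemma 3 they are bounded in $H^1([0,1],V^s)$.

By the Rellich and Arzelà–Ascoli theorems, a subsequence converges weakly in this space, and uniformly in $V^\sigma$, to a path $g$. This path has the same endpoints and takes values in $K\cap V^s\subset\mathcal M^s$.

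The paths $\Gamma(g_i)$ are bounded in $H^1([0,1],Z)$ and converge to $\Gamma(g)$ uniformly in $H^{\sigma-1}$. So they converge to $\Gamma(g)$ weakly in $H^1([0,1],Z)$. Also $a_{g_i}\to a_g$ and $b_{g_i}\to b_g$ in operator norm, uniformly in $t$. Therefore
$$2\mathcal E(g_i)=\int_0^1\Big[a_g(\dot g_i,\dot g_i)+b_g\big(\partial_t\Gamma(g_i),\partial_t\Gamma(g_i)\big)\Big]dt+o(1).$$
The integral is a fixed bounded nonnegative quadratic form in $(\dot g_i,\partial_t\Gamma(g_i))$, so it is weakly lower semicontinuous. Thus $g$ minimizes the energy, and (C3) follows from (F5).

*Step 3: the Fredholm property.* Fix a geodesic $g(t)=\exp_{g_0}(th)$, and let $A=d\exp_{g_0}(h)$. We claim that $A$ has finite-dimensional kernel and closed range. If not, there are $v_i\in V^s$ with
$$\|v_i\|_s=1,\qquad v_i\rightharpoonup0,\qquad\|Av_i\|_s\to0 .$$

Consider the Jacobi fields
$$u_i(t)=\partial_\varepsilon|_{\varepsilon=0}\exp_{g_0}\big(t(h+\varepsilon v_i)\big).$$
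They satisfy $u_i(0)=0$, $\dot u_i(0)=v_i$ and $u_i(1)=Av_i$. They are the images of the $v_i$ under a bounded linear map $V^s\to C^2([0,1],V^s)$. The inclusion of the latter space in $C^1([0,1],V^\sigma)$ is compact, so
$$u_i\to0\quad\text{in }C^1([0,1],V^\sigma).\tag{7}$$

For any geodesic $c$ and any smooth curve $u$ in $V^s$, the first variation formula is $d\mathcal E(c)u=[G_c(\dot c,u)]_0^1$. Differentiate it along the family of geodesics above, keeping $u=u_i$ fixed. This gives
$$d^2\mathcal E(g)(u_i,u_i)=\big[G_g(\dot u_i,u_i)+(\partial_{u_i}G)(\dot g,u_i)\big]_0^1\longrightarrow0.\tag{8}$$

We now compute the same quantity from the split form. Put
$$y=\partial_t\Gamma(g),\qquad w_i=d\Gamma(g)u_i,\qquad z_i=d^2\Gamma(g)(u_i,u_i).$$
The $w_i$ are bounded in $C^2([0,1],Z)$. By (4) and (7), $z_i\to0$ in $C^1([0,1],Z)$. The second variation of the $a$-part of the energy tends to zero by (7). The second variation of the $b$-part is
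$$\int_0^1\Big[b_g(\dot w_i,\dot w_i)+b_g(y,\dot z_i)+2(\partial_{u_i}b)(y,\dot w_i)+\tfrac12(\partial_{u_i}^2b)(y,y)\Big]dt .$$
The second term tends to zero because $\dot z_i\to0$. The last two tend to zero by (7), because $b$ is smooth on $\mathcal M^\sigma$. So (8) gives $\dot w_i\to0$ in $L^2([0,1],Z)$.

The $\dot w_i$ are uniformly Lipschitz in $t$, so they tend to zero uniformly. In particular,
$$d\Gamma(g_0)v_i=\dot w_i(0)\to0\quad\text{in }Z .$$
Since also $\|v_i\|_0\to0$, inequality (6) gives $\|v_i\|_s\to0$. This contradiction proves the claim.

The operators $d\exp_{g_0}(th)$, $0\le t\le1$, thus form a continuous family of semi-Fredholm operators starting at the identity. The index is constant along such a family, so all of them are Fredholm of index zero.

*Step 4: regularity.* The map $F(g_0,h)=(g_0,\exp_{g_0}h)$ is smooth and equivariant. Its differential is block triangular, and is Fredholm by Step 3. If both endpoints of a geodesic lie in $\mathcal M^{s+l}$, Lemma 1(b) shows that its initial velocity lies in $V^{s+l}$. By (C2), the geodesic is a smooth curve in $\mathcal M^{s+l}$. This proves (C4). ∎

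## 4. The explicit metric: proof of Theorem A(1)

Let $s=k>n/2$ be an integer. Then $k\ge(n+1)/2$, so we may take $\sigma=k-\frac14$.

### The unweighted metric is split

Let $g\in\mathcal M^\sigma$ and $1\le j\le k-1$. Since $\sigma-\frac18>n/2$, (F1) gives
$$\|(\nabla^g-\hat\nabla)T\|_{j-1}\le C_g\|T\|_{j-1/8}.$$
By interpolation, $\|T\|_j\le C_g(\|\nabla^gT\|_{j-1}+\|T\|_0)$. Iterating this inequality shows that $\|\cdot\|_{k-1,g}^2$ is coercive on $H^{k-1}$ tensors. By (F1), this form is bounded and analytic in $g\in\mathcal M^\sigma$.

By (3),
$$\|h\|_{k,g}^2=\|h\|_{0,g}^2+\|g\bullet d\Gamma(g)h\|_{k-1,g}^2 .$$
So $\|\cdot\|_{k,g}^2$ is a real analytic split metric on $\mathcal M^k$.

### The weight

Let $S(g)=(\max\kappa_g)^{1/2}$. This is the best constant in the inequality $\sup|f|\le S(g)\|f\|_{k,g}$ for functions. We would like to use $S^2$ as the weight, but a maximum need not be differentiable. Equation (1) provides an analytic substitute.

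**Lemma 5.** *$S$ is continuous on $\mathcal M^\sigma$. Equation (1) defines an invariant real analytic function $\Phi$ on $\mathcal M^\sigma$, and*
$$\mathrm{Vol}(g)^{-1}\le S(g)^2<\Phi(g)\le2S(g)^2 .$$

*Proof.* For functions we have $\|f\|_{k,g}^2=\|f\|_{0,g}^2+\|df\|_{k-1,g}^2$, and $df$ does not depend on $g$. So this form defines an isomorphism $A_g:H^k(M)\to H^k(M)^*$ that is analytic in $g\in\mathcal M^\sigma$. We have
$$\kappa_g(x)=\langle\delta_x,A_g^{-1}\delta_x\rangle .$$
Since $H^k\subset C^{1/2}$, the map $x\mapsto\delta_x\in H^k(M)^*$ is $\frac12$-Hölder. Hence each $\kappa_g$ is $\frac12$-Hölder, and $g\mapsto\kappa_g\in C(M)$ is analytic. In particular $S$ is continuous. Testing with constant functions gives $\kappa_g\ge\mathrm{Vol}(g)^{-1}$.

Let $I(g,\lambda)$ be the left side of (1). It is analytic on the open set $\{\lambda>S(g)^2\}$, and $\partial_\lambda I<0$. At $\lambda=2S(g)^2$ we have $I\le4^n\mathrm{Vol}(g)$.

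Let $x_0$ be a maximum point of $\kappa_g$. Hölder continuity gives
$$\big(1-\kappa_g(x)/S(g)^2\big)^{-2n}\ge c\,\mathrm{dist}(x,x_0)^{-n},$$
and the right side is not integrable. By monotone convergence, $I\to\infty$ as $\lambda\downarrow S(g)^2$.

So (1) has exactly one solution, and it lies in $(S^2,2S^2]$. It is analytic by the implicit function theorem and invariant by uniqueness. ∎

Thus $G_g(h,h)=\Phi(g)\|h\|_{k,g}^2$ is an invariant, real analytic, split metric. It remains to verify (P).

**Lemma 6.** *There is a constant $C$, independent of $g$, such that for all $g\in\mathcal M^k$ and $h,m\in V^k$,*
$$\sup_M|h|_g\le C\,S(g)\|h\|_{k,g},\tag{9}$$
$$\big|\partial_m\|h\|_{k,g}^2\big|\le C\,S(g)\|m\|_{k,g}\|h\|_{k,g}^2 .\tag{10}$$

*Proof.* By continuity we may assume that $g,h,m$ are smooth. All norms below are taken with respect to $g$.

Let $i+i'=j\le k$. Hölder's inequality with exponents $2j/i$ and $2j/i'$, followed by (F4) and Young's inequality, gives
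$$\big\||\nabla^im|\,|\nabla^{i'}h|\big\|_{L^2}\le C\big(\|m\|_{L^\infty}\|h\|_{k,g}+\|h\|_{L^\infty}\|m\|_{k,g}\big).\tag{11}$$
If $i=0$ or $i'=0$, this inequality is immediate.

Apply the definition of $S$ to the function $|h|^2$. The Leibniz rule and (11) give
$$\|h\|_{L^\infty}^2\le S(g)\,\big\||h|^2\big\|_{k,g}\le C\,S(g)\|h\|_{L^\infty}\|h\|_{k,g}.$$
This proves (9).

Let $*$ denote universal linear combinations of contractions using $g$. By (3), $(\partial_m\nabla)T=\nabla m*T$. By induction,
$$\partial_m(\nabla^jh)=\sum_{i=1}^j\nabla^im*\nabla^{j-i}h .$$
Varying the fibre metrics and the volume density contributes at most $C\|m\|_{L^\infty}\|h\|_{k,g}^2$. So (10) follows from (11) and (9). ∎

Now take a path $g(t)$ that starts at $g_0$ and has $G$-length at most $L$. By Lemma 5,
$$\int S(g)\|\dot g\|_{k,g}\,dt\le L.$$
By (9), (10) and Gronwall's inequality,
$$e^{-CL}g_0\le g(t)\le e^{CL}g_0,\qquad\|h\|_{k,g(t)}\ge e^{-CL}\|h\|_{k,g_0}\quad\text{for all }h\in V^k .$$
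The first estimate bounds the volume from above, so Lemma 5 bounds $\Phi(g(t))$ from below. The second estimate then bounds $\int\|\dot g\|_{k,g_0}\,dt$ in terms of $g_0$ and $L$.

Hence every $d_G$-ball is bounded in $V^k$ and uniformly positive definite. By Rellich's theorem it is relatively compact in $\mathcal M^\sigma$. So (P) holds, and Proposition 4 proves Theorem A(1). ∎

## 5. Invariant conformal completion

To use the method of Nomizu and Ozeki we need smooth invariant bump functions. Averaging over $\mathrm{Diff}(M)$ is not possible. Instead we use eigenfunctions as coordinates, in the spirit of [BBG], and average over a finite-dimensional orthogonal group.

Fix a smooth function $\chi:\mathbb R\to[0,1]$ with $\chi(t)>0$ exactly when $t<1$. Let $G$ be a strong invariant metric on $\mathcal M^s$.

**Lemma 7.** *Let $U\subset\mathcal M^s$ be open and invariant, and let $g_0\in U$. There is a smooth invariant function $f\ge0$ on $\mathcal M^s$ with $f(g_0)>0$ and $f=0$ outside $U$.*

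*Proof.* By density and continuity in (F3), both $G$ and the closed set $\mathcal M^s\setminus U$ are invariant under the group $\mathrm{Diff}^{s+1}$. Hence so is $U$.

*Step 1: a bump function of a metric and a map.* Choose a smooth embedding $\iota:M\subset\mathbb R^q$. Choose $\varepsilon>0$ such that the nearest-point projection $\pi$ onto $M$ is smooth on the open $2\varepsilon$-neighbourhood of $M$.

Choose a small $\delta>0$, and then a smooth metric $g_1$ close to $g_0$, so that $G_{g_1}(g_0-g_1,g_0-g_1)<\delta$ and
$$G_{g_1}(h,h)\le\delta\quad\Longrightarrow\quad g_1+h\in U\ \text{ and }\ h\le\varepsilon^2g_1 .\tag{12}$$
This is possible because $G$ is uniformly bounded and coercive near $g_0$, and $V^s\subset C^0$.

Let $\mathcal O\subset H^{s+1}(M,\mathbb R^q)$ be the open set of maps $u$ with values in that neighbourhood such that $\psi=\pi\circ u$ lies in $\mathrm{Diff}^{s+1}$. For $(g,u)\in\mathcal M^s\times\mathcal O$, put
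$$\gamma=\psi^*g_1,\qquad\theta=|u-\psi|^2\gamma,\qquad\rho(g,u)=G_\gamma(g-\gamma,g-\gamma)+G_\gamma(\theta,\theta).$$
The tensor $\pi^*g_1$ is smooth, and composition on the left with a smooth function is a smooth operation on $H^{s+1}$. So $\gamma=u^*(\pi^*g_1)$ and $\theta$ depend smoothly on $u$ in $V^s$. Hence $\rho$ is smooth.

Suppose that $\rho(g,u)\le\delta$. Pushing forward by $\psi$ and applying (12) to both terms gives
$$g\in U,\qquad g\le(1+\varepsilon^2)\psi^*g_1,\qquad|u-\psi|\le\varepsilon .\tag{13}$$

We claim that $\{\rho\le\delta\}$ is closed in $\mathcal M^s\times H^{s+1}(M,\mathbb R^q)$. Since $H^{s+1}\subset C^1$, the last two conditions in (13) pass to limits. So the limiting map $\psi$ is defined and is a $C^1$ local diffeomorphism, hence a covering. It is a uniform limit of diffeomorphisms, so it is homotopic to one and is surjective on $\pi_1$. Thus it is a diffeomorphism. The limit therefore lies in $\mathcal M^s\times\mathcal O$, and the claim follows.

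Consequently $\beta=\chi(\rho/\delta)$, extended by zero, is smooth on $\mathcal M^s\times H^{s+1}(M,\mathbb R^q)$. It satisfies
$$\beta(\phi^*g,u\circ\phi)=\beta(g,u)\ \ (\phi\in\mathrm{Diff}(M)),\qquad\beta(g_0,\iota)>0,\qquad\beta(g,u)=0\ \text{ if }g\notin U .$$

*Step 2: eliminating the map.* Let $\lambda_1(g)\le\lambda_2(g)\le\cdots$ be the eigenvalues of $\Delta_g$ on functions. They are continuous in $g$ by the min–max principle. By (F2), $(1+\Delta_g)^{(s+1)/2}:H^{s+1}\to L^2$ is an isomorphism. So the eigenfunctions lie in $H^{s+1}$ and span a dense subspace of it.

Let $E_\mu(g)$ be the sum of the eigenspaces with eigenvalue less than $\mu$. Near a metric for which $\mu$ is not an eigenvalue, $E_\mu(g)$ has an $L^2(\mathrm{vol}_g)$-orthonormal basis that depends smoothly on $g$ in $H^{s+1}$. Indeed, $g\mapsto\Delta_g\in L(H^{s+1},H^{s-1})$ is smooth by (F2), and hence so is the Riesz projection
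$$\frac1{2\pi i}\oint(z-\Delta_g)^{-1}dz\in L(H^{s-1},H^{s+1}).$$
Apply it to a basis at the given metric and use Gram–Schmidt.

Choose a large $\mu$ outside the spectrum of $\Delta_{g_0}$. Let $N=\dim E_\mu(g_0)$, and let
$$\Omega=\{g:\lambda_N(g)<\mu<\lambda_{N+1}(g)\}.$$
This set is open and invariant. For $g\in\Omega$, regard an orthonormal basis of $E_\mu(g)$ as a map $e(g):M\to\mathbb R^N$.

If $\mu$ is large enough, we can approximate $\iota$ closely in $H^{s+1}$ by a map $Ae(g_0)$, where $A$ is a constant $q\times N$ matrix. Fix $\mu$ and $A$ so that $\beta(g_0,Ae(g_0))>0$. Using Haar measure, define
$$f_0(g)=\int_{O(N)}\beta\big(g,ARe(g)\big)\,dR,\qquad g\in\Omega .$$
This does not depend on the choice of the basis $e(g)$, so it is smooth and invariant. It is positive at $g_0$ and vanishes on $\Omega\setminus U$.

*Step 3: cutting off near $\partial\Omega$.* Choose $0\le\eta\in C_c^\infty(\mathbb R)$ with $\eta(\mu)=2$ and $\eta=0$ on the spectrum of $\Delta_{g_0}$. Put
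$$\tau(g)=\sum_j\eta(\lambda_j(g)).$$
Locally $\tau(g)=\operatorname{tr}\eta(L(g))$, where $L(g)$ is the matrix of $\Delta_g$ in a smooth orthonormal basis of $E_{\mu'}(g)$, for a suitable $\mu'$ above the support of $\eta$. The map
$$L\mapsto\eta(L)=\frac1{2\pi}\int\hat\eta(\xi)e^{i\xi L}d\xi$$
is smooth on symmetric matrices. So $\tau$ is smooth and invariant.

We have $\tau(g_0)=0$. On $\partial\Omega$ the number $\mu$ is an eigenvalue, so $\tau\ge2$ there. Hence $f=\chi(\tau)f_0$ vanishes near $\partial\Omega$. Extended by zero outside $\Omega$, it has all the required properties. ∎

### Proof of Theorem B

Let $X$ be the metric completion of $(\mathcal M^s,d_G)$. Put
$$r(g)=\min\{1,\operatorname{dist}(g,X\setminus\mathcal M^s)\},$$
with $r=1$ if $X=\mathcal M^s$. This function is invariant and $1$-Lipschitz. It is positive, because small closed balls are complete by (F5).

Apply Lemma 7 at every point $g_0$, with $U=\{r>r(g_0)/2\}$. By the Lindelöf property we obtain smooth invariant functions $f_1,f_2,\ldots\ge0$ and constants $c_i$ such that the sets $\{f_i>0\}$ cover $\mathcal M^s$ and $r^{-2}\le c_i$ on $\{f_i>0\}$. Put
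$$\tilde f_i=f_i\prod_{j<i}\chi(if_j).$$
If $f_j(g)>0$, then all $\tilde f_i$ with large $i$ vanish on one neighbourhood of $g$. If $i$ is the first index with $f_i(g)>0$, then $\tilde f_i(g)>0$. Hence
$$\Psi=\frac{\sum_ic_i\tilde f_i}{\sum_i\tilde f_i}$$
is smooth and invariant, and $\Psi\ge r^{-2}\ge1$.

Along any path, almost everywhere,
$$|\partial_t\log r|\le r^{-1}G(\dot g,\dot g)^{1/2}\le\big(\Psi G(\dot g,\dot g)\big)^{1/2}.$$
So along a $d_{\Psi G}$-Cauchy sequence, $r$ is bounded away from zero. Such a sequence is also $d_G$-Cauchy, and its limit in $X$ must therefore lie in $\mathcal M^s$. By (F5) it converges for $d_{\Psi G}$ too. This proves (C1), and Lemma 2 gives (C2). ∎

### Proof of Theorem A(2)

For real $s>n/2$, put
$$G^s_g(h,h)=\|h\|_{L^2(g)}^2+\big\|(1+\Delta_g)^{(s-1)/2}\nabla h\big\|_{L^2(g)}^2 .$$
Choose $\sigma$ as in Section 3. By (3), and by (F2) with $\alpha=\sigma$, the invariant metric $G^s$ is split and hence strong. The same argument shows that $G^\sigma$ is a strong invariant metric on $\mathcal M^\sigma$.

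Apply Theorem B **at the lower order $\sigma$**. It gives a smooth invariant function $\Psi\ge1$ on $\mathcal M^\sigma$ such that the distance $d'$ of $\Psi G^\sigma$ is complete. The metric $G=\Psi G^s$ on $\mathcal M^s$ is invariant and split. The spectral theorem gives $G^s\ge G^\sigma$, so $d_G\ge d'$. By Proposition 4, it remains to prove (P).

Fix $g_0\in\mathcal M^s$. Let $B_R$ be the open $d_G$-ball of radius $R$ about $g_0$, with $B_0=\{g_0\}$. Let $R_*$ be the supremum of those $R\ge0$ for which $B_R$ is relatively compact in $\mathcal M^\sigma$. Suppose that $R_*<\infty$.

First, $B_{R_*}$ has compact closure $K$ in $\mathcal M^\sigma$. This is clear if $R_*=0$. Otherwise, since $d_G$ is a length metric, $B_{R_*}$ lies within $d'$-distance $2\varepsilon$ of the relatively compact set $B_{R_*-\varepsilon}$, for every small $\varepsilon>0$. So $B_{R_*}$ is totally bounded for the complete metric $d'$.

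Next, choose a neighbourhood $W$ of $K$ in $\mathcal M^\sigma$ that is bounded in $V^\sigma$ and uniformly positive definite, and on which the forms $a_g,b_g$ of $G$ are uniformly coercive. By compactness, $W$ contains the $2\varepsilon$-neighbourhood of $K$ with respect to $d'$, for some $\varepsilon>0$. Hence $B_{R_*+\varepsilon}\subset W$.

By Lemma 3, $B_{R_*+\varepsilon}$ is bounded in $V^s$. It is also uniformly positive definite, so it is relatively compact in $\mathcal M^\sigma$. This contradicts the definition of $R_*$. Thus (P) holds. ∎

## 6. Proof of Theorem C

We form a cusp in finite length, imitating the incompleteness of the Weil–Petersson metric [Wo].

The torus $T=T^{n-1}$ embeds in $\mathbb R^n$ as a two-sided hypersurface. So a chart of $M$ contains a collar $[-2,2]\times T$. Let $g_T$ be a flat metric on $T$. Let $\ell$ be a smooth even function on $\mathbb R$ with $\ell(x)=|x|$ for $|x|\ge1$. On $\mathbb R\times T$, put
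$$\tilde g_t=dx^2+e^{2(\ell(x)-t)}g_T ,\qquad t\ge0,$$
and let $\phi_t$ be the flow of $\ell'(x)\partial_x$.

For $\pm x\ge1$ we have $\phi_t(x)=x\pm t$. So on $\{|x|\ge1\}$, the metric $\phi_t^*\tilde g_t=dx^2+e^{2|x|}g_T$ does not depend on $t$. Choose a smooth metric on $M$ that equals $\tilde g_0$ on the collar, and replace it there by $\phi_t^*\tilde g_t$. This defines a smooth path $g(t)$ in $\mathcal M$.

Its velocity is $\phi_t^*h_t$, where
$$h_t=2\ell''\,dx^2+2\big((\ell')^2-1\big)e^{2(\ell-t)}g_T .$$
This tensor is supported in $\{|x|\le1\}$.

Rescaling local flat coordinates on $T$ by $e^{-t}$ identifies the pair $(\tilde g_t,h_t)$ locally with $(\tilde g_0,h_0)$. Hence the pointwise norms $|\nabla^j\mathrm{Rm}|$ and $|\nabla^jh_t|$, taken with respect to $\tilde g_t$, depend only on $x$. For $|x|\ge1$ the metric $\tilde g_t$ has constant curvature $-1$. So the curvature of $g(t)$, and each of its covariant derivatives, is bounded uniformly in $t$.

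The volume of the collar is
$$\mathrm{Vol}(g_T)\int_{|x|\le t+2}e^{(n-1)(\ell(x)-t)}dx,$$
which is bounded in $t$. The unchanged part of $M$ gives a positive lower bound for the total volume.

Finally, the volume density of $\tilde g_t$ is $e^{-(n-1)t}$ times that of $\tilde g_0$. Therefore
$$\|\dot g(t)\|_{N,g(t)}^2=C\,e^{-(n-1)t}.$$
By the hypothesis on $G$, the path has length at most $C'\int_0^\infty e^{-(n-1)t/2}dt<\infty$.

Since $\ell$ is even, $\phi_t$ fixes $\{0\}\times T$. The restriction of $g(t)$ to this torus is $e^{2(\ell(0)-t)}g_T$, which tends to zero. So the sequence $g(1),g(2),\dots$ is Cauchy and has no limit in any $\mathcal M^s$. ∎
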